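\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}\newcommand{\KK}{\mathbb K}\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\val}{\operatorname{val}}\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Cone}{\operatorname{Cone}}\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Completed symplectic cohomology and mirror symmetry\\ over the Novikov ring}
\author{Claude}
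\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the Floer complex of every torus-invariant Hamiltonian on a compact toric Fano manifold, over the Novikov ring and with arbitrary coefficients, and we do the same for Hamiltonians of asymptotically homogeneous growth on toric Fano manifolds with a conical end. The answer is a Koszul complex of the mirror superpotential. This determines the completed symplectic cohomology of every invariant compact set and cobordism, torsion included. We work out the result for annulus subbundles of $\cO(-k)\to\CC P^m$.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper computes action-completed symplectic cohomology in toric manifolds before the Novikov variable is inverted. Fix a commutative ring $\KK$ and put
\[
\Lambda=\Big\{\sum_j a_jT^{t_j}\ \Big|\ a_j\in\KK,\ t_j\in\RR,\ t_j\to\infty\Big\},\qquad
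\Lambda_0=\{c\in\Lambda\mid \val c\geq0\},
\]
where $\val c$ is the least exponent occurring in $c$.

Venkatesh \cite{V1} attached a group $\widehat{SH^*}(W;\Lambda)$ to a Liouville cobordism $W=K\setminus V$ with monotone filling $V$. It completes the map $\widehat{SH_*}(V;\Lambda)\to\widehat{SH^*}(K;\Lambda)$ to a long exact sequence. For annulus subbundles of $\cO(-1)\to\CC P^1$ she showed that this group has rank one or zero, according to whether $W$ contains the sphere bundle of radius $1/\sqrt\pi$. In \cite{V2} she treated negative line bundles over toric bases, and proved her conjecture that, in the monotone case, the answer is the Jacobian ring of the superpotential on a mirror annulus.

These groups vanish for most $W$. They are, however, obtained by inverting $T$ in a $\Lambda_0$-module, and the torsion of this module records the finite bars of the action filtration. We show that the mirror determines this module as well. The subset need not be an annulus bundle, or have contact boundary, or even be a domain.

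Call a $\Lambda_0$-module \emph{almost zero} if $T^\epsilon$ kills it for every $\epsilon>0$. We write $\approx$ for isomorphism modulo almost zero modules. This relation forgets whether action windows are open or closed, and it remembers their lengths.

Let $M$ be a toric manifold with moment map $\mu$ and moment polyhedron
\[
\Delta=\{p\in\RR^n\mid \ell_j(p):=\la\nu_j,p\ra+\kappa_j\geq0\text{ for all facets }j\},
\]
where the $\nu_j$ are primitive. The mirror superpotential and its differential are
\[
\cW=\sum_jZ_j,\quad Z_j=T^{\kappa_j}z^{\nu_j},\qquad
d\cW=\sum_{i=1}^n\cW_i\,\mathbf e_i,\quad \cW_i=z_i\partial_{z_i}\cW ,
\]
with $\mathbf e_i$ the standard basis of $\ZZ^n$. For $P\subset\Delta$ compact and convex, the functions bounded by one on the mirror of $\mu^{-1}(P)$ form the ring
\[
\cO^+(P)=\Big\{\sum_{\xi\in\ZZ^n}c_\xi z^\xi\ \Big|\ c_\xi\in\Lambda,\quad 0\leq\val c_\xi+\min_P\la\xi,\cdot\ra\to\infty\Big\}.
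\]
More generally, for a function $h$ on $\Delta$ we define in Section \ref{mirror} a Koszul complex $\Kos(h)$. It is built only from $d\cW$ and the sublevel sets of the functions $h+\la\xi,\cdot\ra$. We write $CF(h)$ for the Floer complex of $h\circ\mu$ over $\Lambda_0$, and a hat for $T$-adic completion.

\begin{thm}\label{main}
Let $M$ be a toric Fano manifold, compact or conical at infinity, and let $\KK$ be any commutative ring.
\begin{enumerate}
\item Let $h$ be a continuous function on $\Delta$. If $M$ is not compact, assume that $h$ is a weight in the sense of Definition \ref{weight}. Then $\widehat{CF}(h)$ and $\widehat{\Kos}(h)$ are almost quasi-isomorphic, compatibly with continuation maps.
\item Let $P'\subset P\subset\Delta$ be compact, and put $V=\mu^{-1}(P')$, $K=\mu^{-1}(P)$ and $W=K\setminus V$. The long exact sequence
\[
\cdots\to\widehat{SH_*}(V;\Lambda_0)\to\widehat{SH^*}(K;\Lambda_0)\to\widehat{SH^*}(W;\Lambda_0)\to\cdots
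\]
is almost isomorphic to the one obtained by substituting $\Kos$ for $CF$ in its definition.
\item If $P$ is non-empty and convex, then
\[
\widehat{SH^*}(\mu^{-1}(P);\Lambda_0)\approx H^*\Big(\cO^+(P)\otimes{\textstyle\bigwedge^*}\ZZ^n,\ d\cW\wedge\Big).
\]
\end{enumerate}
\end{thm}

The symplectic form need not be monotone. For the cobordisms studied in \cite{V1} the answer takes the following form. Given $0<a\leq b$, put $\varepsilon_d=T^{-ad}y^d$ for $d\geq0$ and $\varepsilon_d=T^{-bd}y^d$ for $d\leq0$, and consider the $\Lambda_0[y]$-module
\[
\cR=\Big\{\sum_{d\in\ZZ}c_d\varepsilon_d\ \Big|\ c_d\in\Lambda_0,\ \val c_d\to\infty\text{ as }d\to-\infty\Big\}.
\]
When $a<b$ it consists of the functions bounded by one on the annulus $a<\val y\leq b$.

\begin{thm}\label{annuli}
Let $E$ be the total space of $\cO(-k)\to\CC P^m$, with $1\leq k\leq m$ and with lines of area one. Let $W$ be the cobordism between the sphere bundles of radii $0<R_1\leq R_2$, and put $a=\pi R_1^2$ and $b=\pi R_2^2$. If $\KK$ is an integral domain, then
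\[
\widehat{SH^*}(W;\Lambda_0)\approx\cR[x]\big/\big(x^{m+1}-Ty^k,\ y+kx\big).
\]
\end{thm}

The case $R_1=R_2$ is completed Rabinowitz Floer cohomology. For the tautological bundle over $\CC P^1$ we can list all of the bars.

\begin{cor}\label{bars}
Let $k=m=1$ and put $\tau(s)=s+\min(s,1)$. Then
\[
\widehat{SH^*}(W;\Lambda_0)\approx\prod_{\NN}\Lambda_0/T^{\tau(a)}\ \oplus\ \bigoplus_{\NN}\Lambda_0/T^{\tau(b)}\ \oplus\
\begin{cases}
\Lambda_0/T^{a+b}& b<1,\\
\Lambda_0\oplus\Lambda_0/T^{a+b}& a<1\leq b,\\
0&1\leq a.
\end{cases}
\]
\end{cor}

Inverting $T$ leaves $\Lambda$ in the middle case and zero otherwise. This recovers \cite[Theorem 2]{V1}, except at the endpoint $a=1$. There our answer is zero, in agreement with the later statement \cite[Theorem 2]{V2}.

Some other cases of Theorem \ref{main} were known. For compact $M$ and $P=\Delta$, part (3) is the additive part of the isomorphism between quantum cohomology and the Jacobian ring due to Fukaya--Oh--Ohta--Ono \cite{FOOO}. Ritter \cite{R} and Smith \cite{S} proved non-compact versions of that isomorphism. Dickstein--Ganor \cite{DG} computed the relative symplectic cohomology of balls in $\CC P^n$ over the Novikov ring. With integer coefficients, but with $T$ inverted, Albers--Kang \cite{AK} and Jo--Kang \cite{JK} computed related invariants of circle bundles. Local closed mirror symmetry in Calabi--Yau settings is the subject of \cite{GV,G2}.

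The proof uses a family version of the closed--open map \cite{Al} that underlies the non-vanishing theorem of \cite{V1}. As in family Floer theory \cite{Ab}, we let the Lagrangian range over all regular fibers of $\mu$. We impose $n$ codimension-one constraints at $n$ distinct boundary points, so that disc bubbling produces the Koszul differential exactly. When $h$ is affine the map can be computed by hand to leading order. Varolgunes' Mayer--Vietoris argument \cite{Var} then lets us pass from affine functions to all functions. This last step is modelled on the fact that sheaves on a vector space are detected by half-spaces \cite{KS}.

\subsection*{Outline}
Section \ref{complexes} defines the complexes on the two sides, and Section \ref{comparison} constructs the map between them. Theorem \ref{main} is proved in Section \ref{proof}. Theorem \ref{annuli} and Corollary \ref{bars} are proved in Section \ref{computations}. Section \ref{predictions} contains further examples and states what remains open.

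\section{Floer cochains and their mirrors}\label{complexes}

All complexes are $\ZZ/2$-graded and have no $T$-torsion. We call a chain map an \emph{equivalence} if its cone $X$ satisfies $H^*(X/T)\approx0$. Almost zero modules are closed under subquotients, extensions, sums and products. Consequently:
\begin{itemize}
\item it is enough to check that $H^*(X/T^{1/N})\approx0$ for one positive integer $N$;
\item equivalences are preserved by sums, products, cones and telescopes;
\item by the Milnor sequence, an equivalence becomes an almost quasi-isomorphism after completion.
\end{itemize}

\subsection{Hamiltonian Floer theory on toric manifolds}

Let $\Delta$ be a Delzant polyhedron with at least one vertex. Write $j\in v$ if the vertex $v$ lies on the $j$-th facet, so that $\{\nu_j\}_{j\in v}$ is a basis of $\ZZ^n$. Let $(M,J_0)$ be the toric variety of the normal fan. Let $\omega$ be a K\"ahler form, invariant under $\TT=\RR^n/\ZZ^n$, whose moment map $\mu$ is proper with image $\Delta$. We regard $\xi\in\ZZ^n$ as a linear function on $\Delta$. The hypotheses of Theorem \ref{main} mean the following.

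\emph{Fano.} The class $c_1(M)$ is represented by a K\"ahler form $\omega'$.

\emph{Compact or conical.} Either $M$ is compact, or outside a compact set it is a K\"ahler cone whose Reeb field lies in the Lie algebra of $\TT$. On this end $\omega=d\lambda$ and $\lambda\circ J_0=dr$, where $r$ is an affine function of $\mu$ tending to $+\infty$. The Liouville flow scales $\mu$ about a point of $\RR^n$, and \emph{homogeneous} will mean homogeneous of degree one about that point.

Compact toric Fano manifolds with any K\"ahler class satisfy these conditions, as does $\CC^n$. So do monotone toric negative line bundles, once the radial direction of $J_0$ is rescaled to be conical at infinity.

Put $\rho=1$ if $M$ is compact. Otherwise let $\rho\geq1$ be the affine function $r+\text{const}$ on $\Delta$.

A Hamiltonian $H:S^1\times M\to\RR$ is \emph{admissible} if outside a compact set it is the sum of a homogeneous function of $\mu$ and a constant, both of which may depend on $t$. We use $\omega$-compatible almost complex structures that equal $J_0$ outside a compact set and lie in a fixed small $C^0$-neighborhood of $J_0$. We take this neighborhood to be convex in the Cayley chart and to consist of structures tamed by $\omega'$. Call the resulting set $\cJ$. Every non-constant sphere that is holomorphic for some $J\in\cJ$ has positive Chern number.

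Our convention is $\omega(\cdot,X_H)=dH$, and inputs lie at $s=+\infty$. Floer's equation is
\begin{equation}\label{floer}
\partial_su+J_{s,t}(\partial_tu-X_{G_{s,t}})=0,\qquad J_{s,t}\in\cJ,\quad G_s\text{ admissible},\quad\partial_sG\leq0 .
\end{equation}
On the end let $g$ be the homogeneous part of $G$. Then $\lambda(X_g)=g$, $dr(X_g)=0$ and $\partial_sg\leq0$. Equation \eqref{floer} gives $\partial_s(r\circ u)=\lambda(\partial_tu)-g(u)$ and $\partial_t(r\circ u)=-\lambda(\partial_su)$, whence
\[
(\partial_s^2+\partial_t^2)(r\circ u)=|\partial_su|^2-\partial_sg\geq0 .
\]
So the maximum principle holds, as in \cite{R}.

Non-degenerate admissible Hamiltonians are plentiful. Let $g$ be autonomous and homogeneous, and take the cone point as origin. If $g+cr$ has a one-periodic orbit in the end over an open face $F$, then $c$ is a critical value of $(\xi-g)/r$ on $F$ for some $\xi\in\ZZ^n$. By Sard's theorem there is no such orbit for almost every $c$. A compactly supported perturbation then achieves non-degeneracy.

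For non-degenerate $H$, let $CF(H)$ be the free $\Lambda_0$-module on the orientation lines of the one-periodic orbits. A cylinder $u$ from $x_+$ to $x_-$ is counted with weight $T^{E^{top}(u)}$, where
\[
E^{top}(u)=\int u^*\omega+\int G_{-\infty}(x_-)\,dt-\int G_{+\infty}(x_+)\,dt=\iint\big(|\partial_su|^2-\partial_sG\big)\geq0 .
\]
Removing a sphere bubble lowers the index by at least two. Thus generic data define differentials, continuation maps and higher homotopies, just as in the monotone case. The data form convex sets, so a monotone cube of Hamiltonians gives a homotopy coherent cube of complexes, extending any choices made on its faces. We refer to \cite[\S\S2--3]{Var} for this formalism, and use it without comment to compare different choices.

\subsection{Symplectic cohomology of invariant sets and cobordisms}

Let $\overline\Delta$ be the closure of $\{(p,1)/\rho(p)\mid p\in\Delta\}$. It is a compact polytope.

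\begin{definition}\label{weight}
A \emph{weight} is a function $h$ on $\Delta$ such that $h/\rho$ extends continuously to $\overline\Delta$. Its norm is $\sup|h|/\rho$.
\end{definition}

Affine functions are weights. By the lattice form of the Stone--Weierstrass theorem, finite minima of finite maxima of affine functions are dense among weights. So are the smooth functions that are homogeneous at infinity.

Given a weight $h$, choose non-degenerate admissible Hamiltonians $H_1<H_2<\cdots$ such that $\sup|H_l-h\circ\mu|/\rho\to0$ and each $H_l$ is below $(h-\epsilon\rho)\circ\mu$ for some $\epsilon>0$. Let $CF(h)$ be the telescope of the complexes $CF(H_l)$. Any two such sequences interleave, and an inequality $h\leq h'$ gives a continuation map $CF(h)\to CF(h')$. For compact $M$ this is the usual filtered Floer complex of the degenerate Hamiltonian $h\circ\mu$.

Let $P'\subset P$, $V$, $K$ and $W$ be as in Theorem \ref{main}. Define an increasing sequence of weights by
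\[
h_i=i\,\dist(\cdot,P)\quad(i\geq0),\qquad h_i=i\,\dist(\cdot,P')\quad(i<0).
\]
Following \cite{V1}, and with ${\boldsymbol\theta}$ an odd variable of square zero, put
\[
\widehat{SC^*}(K;\Lambda_0)=\widehat{\bigoplus_{i\geq0}}\,CF(h_i)[{\boldsymbol\theta}],\qquad
\widehat{SC_*}(V;\Lambda_0)=\prod_{i<0}\widehat{CF}(h_i)[{\boldsymbol\theta}].
\]
Both carry the telescope differential. The complex of the empty set is zero. The continuation map from $h_{-1}$ to $h_0$ induces a chain map $\widehat{SC_*}(V;\Lambda_0)\to\widehat{SC^*}(K;\Lambda_0)$, and $\widehat{SC^*}(W;\Lambda_0)$ is its cone.

The first complex computes the relative symplectic cohomology of $K$ \cite{Var,G1}. When $V$ and $K$ are disc bundles, the functions $h_i\circ\mu$ interleave, up to bounded constants, with the Hamiltonians of \cite[\S2]{V1} and \cite[\S2.4]{V2}. Inverting $T$ therefore recovers the complexes defined there.

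\subsection{The mirror complex}\label{mirror}

By a \emph{simplex} we mean an affine map $\sigma$ from a standard simplex to the interior $\Delta^\circ$ that takes vertices to rational points. There are countably many simplices. By barycentric subdivision, those contained in an open set compute its singular homology.

For a continuous function $g$ on $\Delta$, let $C(g)$ be the complex of $\Lambda$-valued cochains $c$ such that
\[
\val c(\sigma)+\max_\sigma g\geq0\quad\text{for every simplex }\sigma.
\]
It is a complex of $\Lambda_0$-modules under the coboundary $\delta$, and $C(g)\subset C(g')$ if $g\leq g'$. Its constant $0$-cochains form the module $T^{-\inf g}\Lambda_0$, which is read as zero if $\inf g=-\infty$.

\begin{lemma}\label{cochains}
\begin{enumerate}
\item If $g$ is convex, then the inclusion of the constants into $C(g)$ is an equivalence.
\item For any $g_1$ and $g_2$, the total complex of
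$C(\min(g_1,g_2))\to C(g_1)\oplus C(g_2)\to C(\max(g_1,g_2))$
is equivalent to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Lambda_0/T$, let $S_*$ denote chains of simplices with coefficients in $\KK$, and put
\[
C_*(g)=\bigoplus_{t\in\RR}S_*(\{g\leq t\},\{g\leq t-1\}).
\]
Let $T^\epsilon$ act by the natural map from level $t$ to level $t+\epsilon$. Then $C_*(g)$ is a free $\Gamma$-module with one generator for each $\sigma$, placed at level $\max_\sigma g$, and $C(g)/T=\operatorname{Hom}_\Gamma(C_*(g),\Gamma)$.

Replacing $\leq$ by $<$ changes $C_*(g)$ by an almost isomorphism. Open sublevel sets of a convex function are empty or contractible. Open sublevel sets of $\min(g_1,g_2)$ and $\max(g_1,g_2)$ are the unions and intersections of those of $g_1$ and $g_2$, so the Mayer--Vietoris theorem applies. This proves the analogues of (1) and (2) for $C_*$. Finally, if a bounded below complex of free $\Gamma$-modules has almost zero homology, then so does its dual, by the universal coefficient spectral sequence.
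\end{proof}

For a weight $h$ put
\[
\cO(h)=\bigoplus_{\xi\in\ZZ^n}C(h+\xi)\,z^\xi,\qquad
\cO^\Pi(h)=\prod_{\xi\in\ZZ^n}C(h+\xi)\,z^\xi .
\]
The first formula imitates Demazure's formula for the cohomology of a toric line bundle. Since $\ell_j\geq0$ on $\Delta$, the monomials $Z_j$ act on both complexes by commuting chain maps. Define
\[
B(h)=\Big(\cO(h)\otimes{\textstyle\bigwedge^*}\ZZ^n,\ \delta+d\cW\wedge\Big),\qquad
\Kos(h)=\bigcup_{\epsilon>0}B(h-\epsilon\rho),
\]
with the usual tensor product signs. The top form $\mathbf e_{top}=\mathbf e_1\wedge\dots\wedge\mathbf e_n$ is placed in even degree. Define $B^\Pi(h)$ and $\Kos^\Pi(h)$ from $\cO^\Pi$ in the same way. The product versions are only an intermediate step in the proof.

\section{A comparison map}\label{comparison}

For $p\in\Delta^\circ$ let $L_p=\mu^{-1}(p)$, with the spin structure defined by the invariant framing. Identify $H_1(L_p)$ with $\ZZ^n$, and fix an equivariant map $(\theta_1,\dots,\theta_n):\mu^{-1}(\Delta^\circ)\to\TT$.

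\begin{lemma}[Cho--Oh \cite{CO}, Cho \cite{C}]\label{discs}
A non-constant $J_0$-holomorphic disc with boundary on $L_p$ has Maslov index at least two. Through each point of $L_p$ there is exactly one disc of index two for each facet $j$. It has boundary class $\nu_j$ and area $\ell_j(p)$, it is regular, and it counts with sign $+1$.
\end{lemma}

Compactness of $M$ plays no role here. The Maslov index is twice the intersection number with the toric boundary. So a disc of index two lies in one of the charts $\CC\times(\CC^*)^{n-1}$, where it is a coordinate disc.

Let $H$ be non-degenerate and admissible, with $H\leq h\circ\mu$. On the half-cylinder $[0,\infty)\times S^1$ choose data $(G,J)$ as in \eqref{floer}, depending smoothly on $p\in\Delta^\circ$, such that
\begin{enumerate}
\item for large $s$, locally uniformly in $p$, they are the data defining $CF(H)$;
\item $G\leq h\circ\mu$; and
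\item $J=J_0$ near $s=0$.
\end{enumerate}
Fix distinct points $t_1,\dots,t_n\in S^1$. Let $x$ be an orbit of $H$, let $\sigma$ be a simplex, and let $I\subset\{1,\dots,n\}$. Define $\cM_I(\sigma,x)$ to be the space of pairs $(q,u)$, where $q$ is a point of the domain of $\sigma$ and $u$ is a finite energy solution of \eqref{floer} for the data at $p=\sigma(q)$, subject to
\[
\lim_{s\to\infty}u(s,\cdot)=x,\qquad u(0,\cdot)\subset L_p,\qquad\theta_i(u(0,t_i))=0\quad(i\in I).
\]
Its virtual dimension is $\dim\sigma+\operatorname{ind}u-|I|$.

If $H<h\circ\mu$, there is room to perturb both $G$ and $J$ in a domain-dependent way. These countably many spaces are then regular for generic data. In Lemma \ref{affine}, where $H=h\circ\mu$, we check regularity directly. The spin structure orients the half-cylinders relative to the orientation line of $x$, and we orient $\cM_I(\sigma,x)$ as a fiber product, taking the constraints in increasing order.

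Let $\xi(u)\in\ZZ^n$ be the class of the oriented boundary of $u$, and put
\[
A(u)=\int u^*\omega-\int H_t(x)\,dt-\la\xi(u),p\ra .
\]
When $p$ moves, the area of $u$ changes by $\la\xi(u),dp\ra$. Hence $A(u)$ is locally constant. Stokes' theorem and condition (2) give
\begin{equation}\label{energy}
\iint|\partial_su|^2\ \leq\ A(u)+\la\xi(u),p\ra+h(p).
\end{equation}
For fixed $\sigma$ and $\xi$, a bound on $A(u)$ thus bounds the energy. Since $r$ is constant on $L_p$, the maximum principle confines the solutions to a compact set. Define
\[
\Phi(x)=\sum_I\Phi_I(x)\otimes\mathbf e_I,\qquad
\Phi_I(x)(\sigma)=\sum_{(q,u)\in\cM_I(\sigma,x)\text{ rigid}}\pm\,T^{A(u)}z^{\xi(u)} .
\]

\begin{lemma}\label{chain}
$\Phi$ is a well-defined chain map $CF(H)\to B^\Pi(h)$.
\end{lemma}

\begin{proof}
Consider a Gromov limit in $\cM_I(\sigma,x)$ and delete all of its bubbles. Each bubble tree lowers the index of what remains by its total Maslov index. This is at least two, by Lemma \ref{discs} and the Fano condition. A tree frees a constraint only if it is attached at a point $(0,t_i)$ with $i\in I$. These points are distinct, so it frees at most one constraint. Hence every tree lowers the virtual dimension by at least one. Equality holds only for a single disc of Maslov index two that is attached at some $(0,t_i)$ and carries the $i$-th constraint.

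It follows that the zero-dimensional spaces are finite below each energy bound, so each coefficient of $\Phi_I(x)(\sigma)$ lies in $\Lambda$. By \eqref{energy} the coefficient of $z^\xi$ in $\Phi_I(x)$ belongs to $C(h+\xi)$. There are no rigid solutions when $\dim\sigma>n$, since the equation depends on $q$ only through $p$.

A one-dimensional space has three kinds of ends.
\begin{enumerate}
\item[(a)] A Floer trajectory breaks off. These ends count $\Phi_I(\partial x)(\sigma)$.
\item[(b)] The point $q$ reaches a facet of the simplex. These ends count $(\delta\Phi_I(x))(\sigma)$.
\item[(c)] A disc of index two is attached at $(0,t_i)$ to a rigid element $u$ of $\cM_{I\setminus i}(\sigma,x)$. The disc has a second boundary marked point, at which $\theta_i=0$.
\end{enumerate}
In case (c), regularity gives $\theta_i(u(0,t_i))\neq0$. For each $j$ there is one disc through $u(0,t_i)$ with boundary class $\nu_j$. Its boundary is an orbit of a circle subgroup, and meets $\{\theta_i=0\}$ transversally with intersection number the $i$-th coordinate $\nu_j^i$. Each such configuration is regular, so by gluing at a boundary node it is the limit of exactly one end. Attaching the disc multiplies the weight of $u$ by $T^{\ell_j(p)-\la\nu_j,p\ra}z^{\nu_j}=Z_j$. The ends of type (c) at $t_i$ therefore count
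\[
\sum_j\nu_j^iZ_j\,\Phi_{I\setminus i}(x)(\sigma)=\cW_i\,\Phi_{I\setminus i}(x)(\sigma).
\]
Moving the $i$-th constraint past the earlier ones gives the sign in $\mathbf e_i\wedge\mathbf e_{I\setminus i}=\pm\mathbf e_I$. Adding the three contributions, we obtain $\Phi\partial=(\delta+d\cW\wedge)\Phi$.
\end{proof}

Gluing a continuation cylinder to the end of a half-cylinder gives data of the same kind, and such data again form convex sets. The proof of Lemma \ref{chain} applies unchanged to families of data. So $\Phi$ extends to a map from any cube of Floer complexes to the corresponding strictly commutative cube of inclusions between the complexes $B^\Pi$. Passing to telescopes, we obtain maps
\begin{equation}\label{zigzag}
CF(h)\xrightarrow{\ \Phi\ }\Kos^\Pi(h)\xleftarrow{\ \iota\ }\Kos(h),
\end{equation}
where $\iota$ is the inclusion. They are natural in $h$ up to coherent homotopy.

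\section{Proof of Theorem \ref{main}}\label{proof}

We show that both maps in \eqref{zigzag} are equivalences. Let $Q(h)$ denote either $H^*(\Cone(\Phi)/T)$ or $H^*(\Cone(\iota)/T)$. In both cases $Q$ is a functor on the partially ordered set of weights, and by cofinality
\begin{equation}\label{continuity}
Q(h)=\varinjlim_{\epsilon\to0}Q(h-\epsilon\rho).
\end{equation}
We must prove that $Q(h)\approx0$.

\subsection{Affine functions}

\begin{lemma}\label{affine}
If $h$ is affine, then $Q(h)\approx0$.
\end{lemma}

\begin{proof}
Call an affine function \emph{generic} if, at every vertex $v$, it has the form $h(v)+\sum_{j\in v}b_j\ell_j$ with all $b_j\notin\ZZ$. Every affine function $h$ is the limit of an increasing sequence of generic ones that interleaves with the functions $h-\epsilon\rho$. For generic $h$, the Hamiltonian $H=h\circ\mu$ is non-degenerate, and its orbits are the fixed points $x_v=\mu^{-1}(v)$. It therefore suffices to show, for generic $h$, that the maps
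\[
CF(H)\xrightarrow{\ \Phi\ }B^\Pi(h)\longleftarrow B(h)
\]
are equivalences. All orbits have the same parity, so the Floer differential vanishes.

At a vertex $v$, write $a_j=b_j+m_j$ with $m_j\in\ZZ$ and $0<a_j<1$, and put $\xi_v=\sum_{j\in v}m_j\nu_j$. Below, $\hbar$ is a sufficiently small number of the form $1/N$.

\emph{Step 1: the mirror side.} By Lemma \ref{cochains} we may replace $\cO(h)$ and $\cO^\Pi(h)$ by their submodules of constants. These are the sum and the product of the lines spanned by
\[
\gamma_\xi=T^{-\inf(h+\xi)}z^\xi,\qquad h+\xi\text{ bounded below on }\Delta .
\]
By genericity, each such $h+\xi$ attains its minimum at a single vertex $v$. The $\xi$ belonging to $v$ are $\xi_v+\sum_{j\in v}d_j\nu_j$ with $d_j\in\ZZ_{\geq0}$. For such $\xi$ and $j\in v$ we have $Z_j\gamma_\xi=\gamma_{\xi+\nu_j}$. For $i\notin v$ we have $Z_i\gamma_\xi=T^e\gamma_{\xi+\nu_i}$, where
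\[
e=\inf_\Delta\Big(\ell_i+\sum_{j\in v}(a_j+d_j)\ell_j\Big)\geq\inf_\Delta\Big(\ell_i+\sum_{j\in v}a_j\ell_j\Big)>0 .
\]
So, modulo $T^\hbar$, the two modules of constants are
\[
\bigoplus_v(\Lambda_0/T^\hbar)[Z_j\mid j\in v]\,\gamma_{\xi_v}
\qquad\text{and}\qquad
\bigoplus_v(\Lambda_0/T^\hbar)[[Z_j\mid j\in v]]\,\gamma_{\xi_v}.
\]
On the summand of $v$, the element $\cW_i$ acts as $\sum_{j\in v}\nu^i_jZ_j$, and the matrix $(\nu_j^i)$ is invertible over $\ZZ$. In both cases the Koszul cohomology is therefore free over $\Lambda_0/T^\hbar$, with basis the classes $\gamma_{\xi_v}\otimes\mathbf e_{top}$. This shows that $B(h)\to B^\Pi(h)$ is an equivalence. It remains to prove that
\begin{equation}\label{leading}
\Phi(x_v)\equiv\pm\gamma_{\xi_v}\otimes\mathbf e_{top}\pmod{T^\hbar B^\Pi(h)} .
\end{equation}

\emph{Step 2: solutions near $x_v$.} Let $(w_j)_{j\in v}$ be the holomorphic toric coordinates at $x_v$, and let $U_v$ be a small polydisc. Take $G\equiv H$. Take $J=J_0$ on every $U_v$, and generic elsewhere. A half-cylinder asymptotic to $x_v$ that leaves $\overline U_v$ is not independent of $s$, so it is regular for generic $J$.

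Inside $U_v$, Floer's equation reads $\partial_sw_j+i\partial_tw_j+2\pi b_jw_j=0$, and the boundary condition says that each $|w_j|$ is a prescribed constant. The solutions tending to $x_v$ are
\[
w_j=e^{-2\pi a_js-2\pi im_jt}\,F_j\big(e^{-2\pi(s+it)}\big),
\]
where $F_j$ is a constant multiple of a Blaschke product, of degree $d_j$ say. The linearized problem splits into rank one problems of index $1+2d_j>0$, so it is surjective. The constraints are transverse, because $\TT$ acts on the solutions and translates $(\theta_i(u(0,t_i)))_i$.

These solutions lie in components of dimension $\dim\sigma+n+2\sum d_j-|I|$. They are thus rigid only if $\sigma$ is a point $p$, the set $I$ is $\{1,\dots,n\}$, and all $d_j$ vanish. The solutions with all $d_j=0$ form a single free $\TT$-orbit, so exactly one of them satisfies the constraints. It has boundary class $\xi_v$ and area $\sum m_j\ell_j(p)$, so its weight is $\gamma_{\xi_v}$. Its sign is independent of $p$ by continuity. Its energy is $\sum a_j\ell_j(p)$, and it does lie in $U_v$ when this number is less than $\hbar$. At all other points $p$, the value of the cochain $\gamma_{\xi_v}$ is zero modulo $T^\hbar$.

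By \eqref{energy}, the congruence \eqref{leading} now follows from the next step.

\emph{Step 3: for all $p$, a solution asymptotic to $x_v$ with energy $E<\hbar$ stays in $U_v$.} Let $\eta>0$ be small and suppose that $E<\eta^3$. Every $s$-interval of length $\eta$ contains a value of $s$ with $\|\partial_tu-X_H\|_{L^2(S^1)}\leq\eta$. Call the corresponding loops \emph{good}. The flow of $H$ consists of isometries. The displacement function of its time-one map is proper and vanishes only at the fixed points. Hence good loops are uniformly close to fixed points as $\eta\to0$.

Two loops whose $s$-values differ by at most $2\eta$ are at $L^2$-distance $O(\sqrt{\eta E})$. So all good loops are close to the same fixed point, which must be $x_v$. For the same reason some point of the boundary loop is close to $x_v$. Then $p$ is close to $v$, and all of $L_p$ is close to $x_v$.

The half-cylinder is thus divided into annuli of length at most $2\eta$ whose boundary loops lie close to $x_v$. The graph of $u$ is pseudoholomorphic in $\RR\times S^1\times U_v$, for a tame almost complex structure that depends only on $H$ and $J_0$. Over one annulus, the part of the graph in this region has area $O(E+\eta)$. If $u$ left $U_v$ on that annulus, the graph would pass through the center of a ball of fixed radius that misses its boundary. The monotonicity lemma would then bound its area from below by a fixed positive constant. This is impossible for small $\eta$.
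\end{proof}

\subsection{Maxima and minima}

\begin{lemma}\label{mv}
For any weights $f_1,f_2$ there is a sequence, exact modulo almost zero modules,
\[
\cdots\to Q(\min(f_1,f_2))\to Q(f_1)\oplus Q(f_2)\to Q(\max(f_1,f_2))\to Q(\min(f_1,f_2))[1]\to\cdots .
\]
\end{lemma}

\begin{proof}
Consider the square formed by the four weights. For $\Kos$ and $\Kos^\Pi$ its total complex is equivalent to zero, by Lemma \ref{cochains}(2). Since \eqref{zigzag} extends to a map of squares, it suffices to prove the same for $CF$. We use the zero energy argument of \cite{Var}.

Put $f=\min(f_1,f_2)$. The functions $f_i-f$ are non-negative and their product is zero. Approximate them in norm by smooth functions $\chi_i\geq0$ that are homogeneous at infinity and have disjoint supports, and regard the $\chi_i$ as functions on $M$. Choose $H$ approximating $(f-\epsilon\rho)\circ\mu$ so that
\[
H,\qquad H+\chi_1,\qquad H+\chi_2,\qquad H+\chi_1+\chi_2
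\]
are non-degenerate. We take $H$ to be a small, compactly supported perturbation of a function of $\mu$. Then $\mu$ is nearly constant along the orbits of all four Hamiltonians, so no orbit meets both supports. A sequence of such squares, with $\epsilon\to0$, defines the four telescopes. So it is enough to show that each square is acyclic.

Use homotopies of the form $G=H+\beta_1(s)\chi_1+\beta_2(s)\chi_2$. For generic $H$, no orbit lies at a rational time in the boundary of the critical locus of $\chi_1$ or $\chi_2$, since these boundaries are nowhere dense. The Hessian of $\partial_sG$ then vanishes along any $s$-independent solution, and so such a solution is regular of index zero. All other solutions are regular for generic $J$.

Reduce the total complex modulo the ideal of elements of positive valuation. Only $s$-independent solutions survive, so the result is a direct sum of complexes indexed by loops $x$. Suppose that $x$ misses the support of $\chi_i$. Then adding $\chi_i$ does not affect whether $x$ is an orbit, and the continuation maps in that direction send $x$ to $\pm x$. The summand of $x$ is thus the cone of an isomorphism.

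So the reduction is contractible. Lift a contracting homotopy to a map $S$ over $\Lambda_0$. The complex is finite and free, so $\partial S+S\partial$ is invertible, and the square is acyclic.
\end{proof}

\subsection{From affine functions to all weights}

\begin{lemma}\label{all}
$Q(h)\approx0$ for every weight $h$.
\end{lemma}

\begin{proof}
For a compact convex polytope $D$ in the vector space of affine functions, put $h_D=\max_{f\in D}f$. We first show that $Q(h_D)\approx0$, by induction on $\dim D$. Dimension zero is Lemma \ref{affine}.

Cut $D$ by a hyperplane into polytopes $D_1$ and $D_2$, which meet in a polytope $D_0$ of smaller dimension. Then
\[
\max(h_{D_1},h_{D_2})=h_D,\qquad\min(h_{D_1},h_{D_2})=h_{D_0}.
\]
For the second identity, fix $p$ and choose $f_i\in D_i$ maximizing the value at $p$. The segment from $f_1$ to $f_2$ meets $D_0$ in a function whose value at $p$ is at least $\min(f_1(p),f_2(p))$.

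By Lemma \ref{mv} and induction, the map $Q(h_{D_1})\oplus Q(h_{D_2})\to Q(h_D)$ is almost surjective. Cutting repeatedly, we divide $D$ into finitely many polytopes $D_\alpha$, as small as we like, such that
\[
\bigoplus_\alpha Q(h_{D_\alpha})\longrightarrow Q(h_D)
\]
is almost surjective.

Fix $\epsilon>0$. If the $D_\alpha$ have diameter less than $\epsilon/2$ and $f_\alpha\in D_\alpha$, then
\[
h_{D_\alpha}\leq f_\alpha+\tfrac\epsilon2\rho\leq h_D+\epsilon\rho .
\]
The middle function is affine. By Lemma \ref{affine}, the map $Q(h_D)\to Q(h_D+\epsilon\rho)$ therefore has almost zero image. Apply this to the translates $D-\epsilon\rho$ and use \eqref{continuity}. We find that $Q(h_D)\approx0$, which completes the induction.

Next let $h=\min(g_1,\dots,g_l)$, where each $g_i$ is of the form $h_D$. The maximum of $g_l$ and $\min_{i<l}g_i$ is $\min_{i<l}\max(g_i,g_l)$, which is a minimum of $l-1$ functions of the form $h_D$. So Lemma \ref{mv} and induction on $l$ give $Q(h)\approx0$.

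Such functions are dense. For an arbitrary weight $h$ and $\epsilon>0$, one of them lies between $h-\epsilon\rho$ and $h$. Now \eqref{continuity} gives $Q(h)\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{all}, both maps in \eqref{zigzag} are equivalences. This proves (1). Applied to the sequence $(h_i)$, these maps and their homotopies induce equivalences of the sum telescopes, of the product telescopes, and of the cones. This proves (2).

If $P$ is convex, then so is $h_i-\epsilon\rho+\xi$ for $i\geq0$. By Lemma \ref{cochains}(1) we may replace each $\cO(h_i-\epsilon\rho)$ by its module of constants. As $i\to\infty$ and $\epsilon\to0$, the union of these modules is spanned by the monomials $T^tz^\xi$ with $t+\xi>0$ on $P$. Its inclusion into $\cO^+(P)$ is an equivalence, and (3) follows.
\end{proof}

\section{Computations for annulus bundles}\label{computations}

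\begin{proof}[Proof of Theorem \ref{annuli}]
The moment polyhedron of $E$ is given by
\[
p_1,\dots,p_m\geq0,\qquad s\geq0,\qquad p_0:=1+ks-p_1-\dots-p_m\geq0,
\]
where $s$ is $\pi$ times the squared radius. Let $x_1,\dots,x_m,y,x_0$ be the corresponding monomials $Z_j$. They generate the ring
\[
\mathcal S=\Lambda_0[y,x_0,\dots,x_m]/(x_0\cdots x_m-Ty^k),
\]
and we have $\cW_i=x_i-x_0$ for $i\leq m$ and $\cW_{m+1}=y+kx_0$. Every Laurent monomial can be written uniquely as $T^tx^\alpha y^d$, with $\alpha\in\ZZ_{\geq0}^{m+1}$, $\min\alpha_i=0$ and $d\in\ZZ$. On a slice of $\Delta$ where $s$ is constant, the minimum of the associated affine function is $t+ds$.

The distance functions in the definition of $\widehat{SC^*}(W;\Lambda_0)$ may be replaced by comparable ones. So we use the weights
\[
h_{-i}=\min(0,i(a-s)),\qquad h_l=\max(0,l(s-b)),\qquad i,l\geq1 .
\]
By Theorem \ref{main}, we must take the cone of $\Kos(h_{-i})\to\Kos(h_l)$, form the completed direct limit over $l$, and then form the homotopy inverse limit over $i$.

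Write $\cO'(h)=\bigcup_\epsilon\cO(h-\epsilon\rho)$, and put $f=i(a-s)$. Since $a\leq b$, we have $\min(f,h_l)=h_{-i}$. By Lemma \ref{cochains}(2), the cone of $\cO'(h_{-i})\to\cO'(h_l)$ is almost quasi-isomorphic to the cone of $\cO'(f)\to\cO'(\max(f,h_l))$. No completion is needed here, because each $C(g)$ is already complete in every cochain degree.

The last two weights are convex, so we may pass to constants. The constants of $\cO'(f)$ are spanned by the monomials $T^tx^\alpha y^d$ with $d>i$ and $t>-ia$. The constants of $\cO'(\max(f,h_l))$ are spanned by these together with the monomials for which
\[
0\leq d\leq i,\ t>-da,\qquad\text{or}\qquad-l<d\leq0,\ t>-db .
\]
Thus the cone is almost concentrated in cochain degree zero, where its cohomology is
\[
N_{i,l}\otimes_{\Lambda_0[y]}\mathcal S,\qquad N_{i,l}=\bigoplus_{-l<d\leq i}\Lambda_0\varepsilon_d,\qquad y\varepsilon_i=0 .
\]
The transition maps are the evident inclusions in $l$ and projections in $i$. Indeed, they preserve the grading by monomials and commute with the maps from $\cO'(h_l)$.

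The ring $\mathcal S$ is free over $\Lambda_0[y,x_1-x_0,\dots,x_m-x_0]$, with basis $1,x_0,\dots,x_0^m$. The first $m$ Koszul variables can therefore be eliminated by setting all $x_j$ equal to one variable $x$. What remains is the cone of $y+kx$ acting on $N_{i,l}[x]/(x^{m+1}-Ty^k)$. The tower in $i$ is surjective, and the limits turn $N_{i,l}$ into $\cR$. So $\widehat{SC^*}(W;\Lambda_0)$ is almost quasi-isomorphic to the cone of
\[
y+kx:\ \cR[x]/(x^{m+1}-Ty^k)\longrightarrow\cR[x]/(x^{m+1}-Ty^k).
\]

It remains to check that this map is injective. Its determinant over $\Lambda_0[y]$ is $y^k(y^N-uT)$, where $N=m+1-k$ and $u=(-k)^{m+1}$. Multiplication by $y$ is injective on $\cR$, so we may assume that $u\neq0$ in $\KK$. Suppose that $y^N-uT$ kills an element $\sum c_dy^d$ of $\cR$, and that some $c_d\neq0$. Then $c_{d'-N}=uTc_{d'}$ for all $d'$, so $\val c_{d+jN}=\val c_d-j$ for all $j\in\ZZ$. If $aN<1$, this violates the condition defining $\cR$ as $j\to+\infty$. Otherwise $bN\geq1$, and it violates the condition as $j\to-\infty$.
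\end{proof}

\begin{proof}[Proof of Corollary \ref{bars}]
Here $x=-y$, so we need the cokernel of $\Theta=y^2-Ty$ on $\cR$. We have $y\varepsilon_d=T^a\varepsilon_{d+1}$ for $d\geq0$, and $y\varepsilon_d=T^b\varepsilon_{d+1}$ for $d<0$.

If $b<1$, then a geometric series inverts $1-Ty^{-1}$, and we may replace $\Theta$ by $y^2$. In the cokernel, $\varepsilon_d$ has order $T^{2a}$ for $d\geq2$, order $T^{a+b}$ for $d=1$, and order $T^{2b}$ for $d\leq0$.

If $a\geq1$, then $1-T^{-1}y$ is invertible on $\cR$, because its geometric series converges coefficientwise. We may replace $\Theta$ by $Ty$. Then $\varepsilon_d$ has order $T^{1+a}$ for $d\geq1$ and order $T^{1+b}$ for $d\leq0$.

If $a<1\leq b$, put
\[
\varepsilon'_d=\varepsilon_d-T^{1-a}\varepsilon_{d-1}\ \ (d\geq1),\qquad\varepsilon'_0=\varepsilon_0,\qquad
\varepsilon'_d=\varepsilon_d-T^{b-1}\varepsilon_{d+1}\ \ (d\leq-1).
\]
A geometric series again shows that $\varepsilon_d\mapsto\varepsilon'_d$ is an automorphism of $\cR$. One computes
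\[
\Theta\varepsilon_{d-2}=T^{2a}\varepsilon'_d\ \ (d\geq2),\qquad\Theta\varepsilon_{-1}=T^{a+b}\varepsilon'_1,\qquad
\Theta\varepsilon_{d-1}=-T^{1+b}\varepsilon'_d\ \ (d\leq-1).
\]
So $\varepsilon_0'$ spans a free summand, and the other generators have the stated orders. In each case the generators of positive index contribute a product, and those of negative index a direct sum.
\end{proof}

\section{Further examples and mirror symmetry predictions}\label{predictions}

\begin{example}
Give lines in $\CC P^n$ area one, and let $K$ be the standard ball of capacity $a<1$. Then $\cO^+(P)$ is the completion of $\Lambda_0[z_1,\dots,z_n,y]/(yz_1\cdots z_n-T^a)$, and $\cW_i=z_i-T^{1-a}y$. Theorem \ref{main} gives
\[
\widehat{SH^*}(K;\Lambda_0)\approx\widehat{\Lambda_0[y]}\big/\big(T^{n(1-a)}y^{n+1}-T^a\big).
\]
This is the case treated in \cite{DG}. The theorem applies equally to ellipsoids, polydiscs and non-convex toric domains, in $\CC P^n$ or in $\CC^n$.
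\end{example}

\begin{example}
In Theorem \ref{annuli} take $\KK=\ZZ$ and $k\geq2$, and suppose that $1/(m+1-k)\leq a<b$. Choose a prime dividing $k$, and embed $\Lambda$ in a complete algebraically closed valued field in which $T^t$ has valuation $t$ and this prime has valuation $\gamma>0$. For a suitable $\gamma$, a root $y$ of $y^{m+1-k}=(-k)^{m+1}T$ has valuation $b$. Evaluation at $(x,y)=(-y/k,y)$ then shows that $\widehat{SH^*}(W;\Lambda)\neq0$. Over $\ZZ$, therefore, every such annulus beyond the critical radius is detected. This parallels the results on circle bundles in \cite{AK,JK}.
\end{example}

Two natural extensions are not proved here. First, our isomorphisms are additive, and we have not compared products. Second, we expect Theorem \ref{main} to hold without the Fano condition, in characteristic zero, once $\cW$ is replaced by the instanton-corrected potential of \cite{FOOO}. The reduction in Lemma \ref{all} is formal. The obstacle is the construction of $\Phi$: in the presence of spheres of non-positive Chern number, Lemma \ref{chain} would need virtual perturbations that are coherent over the whole family of fibers.

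\end{document}
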